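\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
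\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of local well-posedness for the cubic\\ wave equation with rougher than white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Ren proved that the Wick-renormalized cubic wave equation on $\T^2$, forced by $\alpha$ derivatives of space-time white noise, is pathwise locally well-posed for $\alpha<\frac38$. We give a short proof of their theorem, for the same range of $\alpha$ and in the same solution spaces. It uses four stochastic symbols and one pointwise bound on the wave kernel. It needs no resonance counting, no random tensor estimate and no sine cancellation.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastic nonlinear wave equation (SNLW)
\begin{equation}\label{eq:snlw}
(\partial_t^2+1-\Delta)u=-u^3+\jb\nabla^\alpha\xi,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
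\end{equation}
on $\T^2=(\R/2\pi\Z)^2$. Here $\xi$ is space-time white noise, $\jb\nabla=\sqrt{1-\Delta}$ and $\alpha>0$. The solution of the linear equation has spatial regularity just below $-\alpha$, so \eqref{eq:snlw} has a meaning only after renormalization.

The usual approach, due to Bourgain \cite{Bou96} and Da Prato and Debussche \cite{DD03}, is to subtract explicit random terms and solve for a smoother remainder. Gubinelli, Koch and Oh \cite{GKO18} carried this out for $\alpha=0$, and Oh and Okamoto \cite{OO21} treated the quadratic equation for $\alpha<\frac12$. More singular problems require the extra smoothing that dispersion gives to products of random waves \cite{GKO24}. For cubic equations this smoothing has been extracted by counting lattice points near resonant surfaces, together with the random tensor estimate of Deng, Nahmod and Yue \cite{DNY22}. See \cite{Bri24,OWZ22,BDNY24} for that method, and \cite{Kan25} for a short proof of the tensor estimate.

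With these tools, Li and Ren \cite{LR25} proved local well-posedness of the renormalized equation for $\alpha<\frac38$. We prove their theorem without these tools, and we use no statement from \cite{LR25}.

\subsection{The renormalized SNLW}

Let
\[
S(t)(u_0,u_1)=\cos(t\jb\nabla)u_0+\frac{\sin(t\jb\nabla)}{\jb\nabla}u_1,\qquad
\cJ f(t)=\int_0^t\frac{\sin((t-t')\jb\nabla)}{\jb\nabla}f(t')\dd t'.
\]
Let $\xi_N$ be the projection of $\xi$ onto the frequencies $|n|\le N$. Put $z_N=\cJ(\jb\nabla^\alpha\xi_N)$ and $\sigma_N(t)=\E\, z_N(t,x)^2$, and define
\[
Q_N=z_N^2-\sigma_N,\qquad Z_N=z_N^3-3\sigma_Nz_N,\qquad Y_N=\cJ Z_N,\qquad R_N=Q_NY_N .
\]
The renormalized equation is the limit as $N\to\infty$ of
\begin{equation}\label{eq:ren}
(\partial_t^2+1-\Delta)u_N=-u_N^3+3\sigma_Nu_N+\jb\nabla^\alpha\xi_N,\qquad (u_N,\partial_tu_N)|_{t=0}=(u_0,u_1).
\end{equation}
Substitute $u_N=z_N+w_N$ and drop the index $N$. The Duhamel form of \eqref{eq:ren} becomes the first-order remainder equation
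\begin{equation}\label{eq:first}
w=S(t)(u_0,u_1)-Y-\cJ\bigl(w^3+3zw^2+3Qw\bigr).
\end{equation}
The substitution $u_N=z_N-Y_N+v_N$ gives instead the second-order remainder equation
\begin{equation}\label{eq:second}
\begin{aligned}
v={}&S(t)(u_0,u_1)+\cJ\bigl(3R+Y^3-3zY^2\bigr)\\
&-\cJ\bigl(v^3+3(z-Y)v^2+3(Q+Y^2-2zY)v\bigr).
\end{aligned}
\end{equation}
These are the two remainder equations of \cite{LR25}, with the sign of $Y$ as in \S3.4 of that paper.

\subsection{Overview of the analysis}

In \cite{LR25}, each of $Y$, $zY$, $QY$, $zY^2$, $Y^3$ and the operator $v\mapsto\cJ(Qv)$ has its own probabilistic construction. Three observations remove most of this work.

\emph{Second moments are integrals of power weights.} The covariance of $z_N$ is bounded by $\Gamma=|x|^{-p}\bigl||t|-|x|\bigr|^{-q}$, where $(t,x)$ is the difference of the two points. When $\alpha<\frac38$, the exponents can be chosen so that $\Gamma\in L^4$. Weights of the same form bound the kernel of $\cJ$ and the kernel that computes a Bourgain norm. The three chaos components of the quintic symbol $QY$ are then estimated by Young's convolution inequality.

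\emph{The symbol $Y$ is smoother than was shown.} For $\alpha\ge\frac14$ it has regularity just below $\frac32-3\alpha$, in place of the $\frac54-3\alpha$ of \cite{LR25}. For every $\alpha<\frac38$ it has regularity $\frac38>\alpha$. Hence $zY$, $zY^2$ and $Y^3$ are classical products.

\emph{Multiplication by $Q$ is a deterministic matter.} The product of two waves has space-time Fourier support near the light cone, at a distance comparable to the \emph{smaller} frequency. Only that part of $Q$ interacts with the two waves. It is small in $L^2$ by a second moment bound, and hence in $L^2_tL^\infty_x$ by stationarity. H\"older's inequality then replaces the random tensor estimate.

The closest work in method is that of Zine \cite{Zin25} on the hyperbolic sine-Gordon model. He estimates Fourier restriction norms of random fields in physical space, by integrating singularities along light cones, and he trades modulation for derivatives in interactions of very low with high frequencies. Both ideas are used here. Working with pointwise covariance bounds is standard for parabolic equations \cite{Hai14}. The support property above is a form of the hyperbolic Leibniz rule, see \cite{KS02}. The half-derivative gain for $Y$ is known in three dimensions \cite{Bri24,OWZ22}, and our use of stationarity follows \cite{MWX17,GKO18}. What we add is the multiplier criterion of Proposition~\ref{prop:cone}, the treatment of the quintic symbol, and the resulting reduction to four symbols.

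\section{Main results}

Throughout, $0<\alpha<\frac38$. We fix $s$ and $\gamma$ with
\begin{equation}\label{eq:param}
s_*:=\max\bigl(\tfrac14,\,2\alpha-\tfrac14\bigr)<s<\tfrac12,\qquad \alpha<\gamma<\min\bigl(s,\tfrac38\bigr).
\end{equation}
This is possible because $\alpha\le s_*<\frac12$. The number $\delta>0$ is any sufficiently small number, depending on $(\alpha,s,\gamma)$, and
\[
b=\tfrac12+\delta,\qquad b'=\tfrac12-2\delta .
\]
We write $\cH^s=H^s\times H^{s-1}$, $\cC^\mu=B^\mu_{\infty,\infty}(\T^2)$ and $C_TE=C([0,T];E)$. For $0<T\le1$, the Bourgain spaces of Section~\ref{sec:prelim} provide the spaces of solutions and of nonlinearities,
\[
\cX_T=X^{s,b}_T,\qquad \cN_T=X_T^{s-1,-b'}.
\]
Since $\cX_T\subset L^2\subset\cN_T$, multiplication by a continuous function belongs to $\cL(\cX_T,\cN_T)$. Let $\cM_T$ be the closure of $C([0,T]\times\T^2)$ in this operator space. The enhanced data are
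\[
\Xi=(z,Y,Q,R)\in\cY_T:=C_T\cC^{-\gamma}\times C_T\cC^{3/8}\times\cM_T\times\cN_T .
\]

\subsection{Main theorem}

In the next statement, $\Xi$ is the limit given by Proposition~\ref{prop:B}.

\begin{mainthm}[Pathwise local well-posedness]\label{thm:A}
For every $(u_0,u_1)\in\cH^s$ there is a stopping time $\tau\le1$ such that, outside a null set independent of $(u_0,u_1)$, we have $\tau>0$ and the following statements hold for all $T\in(0,\tau)$.
\begin{enumerate}
\item[(1)] Equation \eqref{eq:second} has a unique solution $v$ in $X^{s,\frac12+\delta}_T\subset C_TH^s$. We set $u=z-Y+v$.
\item[(2)] Suppose that $s<\frac32-3\alpha$, which is automatic for $\alpha\le\frac13$. Then $Y\in\cX_T$, and $w=u-z$ is the unique solution of \eqref{eq:first} in $X^{s,\frac12+\delta}_T$.
\item[(3)] The solution $v$ is a locally Lipschitz function of $(u_0,u_1,\Xi)\in\cH^s\times\cY_T$. In case (2), $w$ is a locally Lipschitz function of $(u_0,u_1,z,Y,Q)\in\cH^s\times C_T\cC^{-\gamma}\times\cX_T\times\cM_T$.
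\item[(4)] For all large $N$, equation \eqref{eq:ren} has a unique solution $u_N=z_N-Y_N+v_N$ with $v_N\in\cX_T$, and $v_N\to v$ in $\cX_T$. In particular $u_N\to u$ in $C_TH^{-\gamma'}$ for every $\gamma'>\gamma$.
\end{enumerate}
\end{mainthm}

Taking $s=s_*+\epsilon$ gives the main theorem of \cite[\S2.1]{LR25}. The regularity is $\frac14+\epsilon$ for $\alpha<\frac14$ and $2\alpha-\frac14+\epsilon$ for $\frac14\le\alpha<\frac38$. The first-order expansion is obtained there for $\alpha<\frac3{10}$. By (2), it holds for $\alpha<\frac7{20}$ when $\epsilon$ is small.

\subsection{Limit theorem}

\begin{mainprop}\label{prop:B}
The sequence $\Xi_N=(z_N,Y_N,Q_N,R_N)$ converges in $\cY_1$, almost surely and in $L^r(\Omega)$ for every $r<\infty$. If $s<\frac32-3\alpha$, then $Y_N$ also converges in $\cX_1$ in the same senses.
\end{mainprop}

\subsection{Limit remainder equations}

Both \eqref{eq:first} and \eqref{eq:second} have the form
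\begin{equation}\label{eq:general}
v=F-\cK v-\cJ(v^3+Av^2),
\end{equation}
where $\cK v=\cJ(Bv)$ for a multiplier $B$. One deterministic result therefore serves for every $\alpha$.

\begin{mainthm}[Well-posedness and stability]\label{thm:C}
There is $c>0$ such that the following holds for $0<T\le1$, $F\in\cX_T$, $A\in C_T\cC^{-\gamma}$ and $\cK\in\cL(\cX_T)$.
\begin{enumerate}
\item[(1)] Let $\rho\ge1$ and $T^\delta\rho^2\le c$. If $\|F\|,\|A\|\le\rho$ and $\|\cK\|\le\frac14$, then \eqref{eq:general} has exactly one solution with $\|v\|_{\cX_T}\le2\rho$. This solution is a Lipschitz function of $(F,A,\cK)$.
\item[(2)] If $\cK v=\cJ(Bv)$ with $B\in\cM_T$, then \eqref{eq:general} has at most one solution in $\cX_T$. Moreover $\|\cK\|\le\frac14$ whenever $\|B\|_{\cM_T}\le\rho$, with $\rho$ as in (1).
\end{enumerate}
\end{mainthm}

\begin{remark}
Theorem~\ref{thm:C} gives continuity in any coordinates on which $(F,A,\cK)$ depends continuously. As in \cite[\S2.3]{LR25}, one may record $Q$ through the operator $v\mapsto\cJ(Qv)$, and treat $zY$, $\cJ(zY^2)$ and $\cJ R$ as independent data. In the second-order expansion we always measure $Y$ in a norm that controls $C_TL^\infty$, whereas \cite[\S2.3]{LR25} lists a Bourgain norm for it.
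\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

The torus carries the normalized measure, and $|x|$ is the distance from $x\in\T^2$ to $0$. We write $\jb n=\sqrt{1+|n|^2}$, and $\tilde u(\lambda,n)$ is the space-time Fourier transform of $u$. Space-time points are denoted by $\bx,\by$. The letters $M,L$ denote dyadic numbers $\ge1$, and $P_M$ is a smooth Littlewood--Paley projection in $x$. Implicit constants never depend on $N$ or on $T\le1$.

We use the classical product rule \cite[Ch.~2]{BCD11}: $\cC^{3/8}$ is an algebra and, since $0<\gamma<\frac38$,
\begin{equation}\label{eq:bony}
\|fg\|_{\cC^{-\gamma}}\lesssim\|f\|_{\cC^{-\gamma}}\|g\|_{\cC^{3/8}} .
\end{equation}

\subsection{Bourgain spaces}

The space $X^{\mu,\beta}$ on $\R\times\T^2$ has the norm
\[
\|u\|_{X^{\mu,\beta}}=\bigl\|\jb n^\mu\jb{|\lambda|-\jb n}^\beta\,\tilde u(\lambda,n)\bigr\|_{L^2_\lambda\ell^2_n}.
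\]
Its dual is $X^{-\mu,-\beta}$. The space $X_T^{\mu,\beta}$ consists of the restrictions to $(0,T)$, with the quotient norm. The norms of $X_T^{\mu,\beta}$ and of $\cM_T$ are non-decreasing in $T$, and restriction in time commutes with the action of $\cM_T$. The last statement is clear for continuous functions and extends by density.

We use the standard linear estimates \cite{GTV97}, \cite[\S2.6]{Tao06}; see also \cite{Bri24,OWZ22} for these particular spaces. We have $X_T^{\mu,b}\subset C_TH^\mu$ and, for every interval $I\subset[0,T]$,
\begin{equation}\label{eq:linear}
\|S(t)(u_0,u_1)\|_{X^{\mu,b}_T}\lesssim\|(u_0,u_1)\|_{\cH^\mu},\qquad
\|\cJ(\one_If)\|_{X_T^{\mu,b}}\lesssim|I|^\delta\|f\|_{X_T^{\mu-1,-b'}} .
\end{equation}
The second bound combines the Duhamel estimate from $X^{\mu-1,b-1}$ with time localization, since $-b'-(b-1)=\delta$. Also, $|\lambda|\lesssim\jb n\jb{|\lambda|-\jb n}$ and the Cauchy--Schwarz inequality in $\lambda$ give
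\begin{equation}\label{eq:holder}
\|u(t)-u(t')\|_{H^{\mu-\delta}}\lesssim|t-t'|^{\delta/2}\|u\|_{X_1^{\mu,b}},\qquad t,t'\in[0,1].
\end{equation}

Finally, the Strichartz estimates \cite{GV95} hold on the torus for bounded times, by finite speed of propagation (see \cite{GKO18}). For $2\le r<\infty$ and $\frac2\ell+\frac1r=\frac12$,
\begin{equation}\label{eq:strichartz}
\|e^{\pm it|\nabla|}f\|_{L^\ell([0,1];L^r(\T^2))}\lesssim\|f\|_{H^{\frac34-\frac3{2r}}} .
\end{equation}

\subsection{Wiener chaos}

Let $\HH=L^2(\R_+\times\T^2)$, and let $I_k$ be the $k$-fold Wiener--It\^o integral with respect to $\xi$, defined on all of $\HH^{\otimes k}$ by symmetrization. We use the following facts \cite[Ch.~1]{Nua06}. First, $\E|I_k(f)|^2\le k!\,\|f\|^2$. Second, $I_k(h^{\otimes k})$ is the $k$-th Wick power of $I_1(h)$, and
\begin{equation}\label{eq:product}
I_2(h^{\otimes2})I_3(g^{\otimes3})=I_5(h^{\otimes2}\otimes g^{\otimes3})+6\jb{h,g}I_3(h\otimes g^{\otimes2})+6\jb{h,g}^2I_1(g).
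\end{equation}
Third, on a finite sum of chaoses, the $L^r(\Omega)$ norms with $2\le r<\infty$ are equivalent (hypercontractivity). By Minkowski's inequality, this remains true for variables with values in $X^{\mu,\beta}$.

Let $U$ be a random trigonometric polynomial on $\T^2$ in a fixed chaos, whose law is translation invariant. Hypercontractivity at one point gives
\begin{equation}\label{eq:stat}
\|U\|_{L^r(\Omega\times\T^2)}\lesssim_r\|U\|_{L^2(\Omega\times\T^2)},\qquad 2\le r<\infty .
\end{equation}
Now let $U(t)$, $0\le t\le1$, be a continuous, jointly translation invariant family of such polynomials with $U(0)=0$. Then, for $\nu\in\R$ and $r<\infty$,
\begin{equation}\label{eq:kolm}
\|U\|_{L^r(\Omega;C_1\cC^\nu)}^2\lesssim_r\sup_{t\ne t'}|t-t'|^{-\delta}\,\E\|U(t)-U(t')\|^2_{H^{\nu+\delta}} .
\end{equation}
Indeed, take $r>2/\delta$ and apply \eqref{eq:stat} to $\jb\nabla^{\nu+\delta}(U(t)-U(t'))$. Then use the embedding $W^{\nu+\delta,r}\subset\cC^\nu$ and Kolmogorov's criterion.

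\section{Interpolation and non-linear estimates}

This section and Theorem~\ref{thm:C} are deterministic. We assume $40\delta<\min(s-\frac14,\,s-\gamma)$.

\subsection{Trilinear estimates}

\begin{lemma}\label{lem:interp}
For $2\le r\le\infty$ and $\mu\in\R$,
\[
\|P_Mu\|_{L^4([0,1];L^r)}\lesssim M^{\frac34-\frac3{2r}-\mu+10\delta}\|u\|_{X^{\mu,b'}} .
\]
\end{lemma}

\begin{proof}
We may take $\mu=0$. Replacing $\jb n$ by $|n|$ in the modulation weight gives an equivalent norm. So \eqref{eq:strichartz}, in which $\ell\ge4$, and the transference principle \cite[Lemma 2.9]{Tao06} bound the left side by $M^{\frac34-\frac3{2r}+\delta}\|u\|_{X^{0,\beta}}$ for every $\beta>\frac12$. For $r=\infty$ we first use Bernstein's inequality to pass to a large finite $r$.

The left side is also $\lesssim M\|P_Mu\|_{L^4_tL^2_x}\lesssim M\|u\|_{X^{0,1/4}}$, by Bernstein's inequality and Sobolev embedding in time. Interpolate, giving weight $9\delta$ to the second bound. Since $\frac12(1-9\delta)+\frac94\delta<b'$, we can choose $\beta>\frac12$ so that the resulting modulation index is $b'$.
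\end{proof}

\begin{proposition}\label{prop:tri}
For $0<T\le1$,
\[
\|v_1v_2v_3\|_{\cN_T}\lesssim\|v_1\|_{\cX_T}\|v_2\|_{\cX_T}\|v_3\|_{\cX_T},\qquad
\|Av_1v_2\|_{\cN_T}\lesssim\|A\|_{C_T\cC^{-\gamma}}\|v_1\|_{\cX_T}\|v_2\|_{\cX_T}.
\]
Moreover, $C_T\cC^{-\gamma}$ embeds continuously in $\cM_T$ and in $\cN_T$.
\end{proposition}

\begin{proof}
Extend the $v_j$ to $\R\times\T^2$ and normalize all norms. By duality, we integrate the product over $[0,T]\times\T^2$ against a unit vector $\varphi\in X^{1-s,b'}$. Decompose the $v_j$ and $\varphi$ with the projections $P_M$, and list their frequencies in decreasing order, $M_1\ge M_2\ge\cdots$. Since $1-s>s$, the norms supply the least decay when $\varphi$ has the lowest frequency, so the bounds below cover all cases.

For $v_1v_2v_3\varphi$, put the factors, in order of decreasing frequency, in $L^4_tL^r_x$ with $r=3,3,3,\infty$. Lemma~\ref{lem:interp} bounds the integral by
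\[
M_1^{40\delta}(M_1M_2M_3)^{\frac14-s}M_4^{\frac34-(1-s)}\le M_1^{40\delta+\frac14-s}.
\]

For $Av_1v_2\varphi$, only the frequencies $\lesssim M_1$ of $A$ contribute, and that part of $A$ has $L^\infty$ norm $\lesssim M_1^\gamma$. Put the other three factors in $L^4_tL^r_x$ with $r=2,3,6$. The integral is bounded by
\[
M_1^{\gamma+30\delta}M_1^{-s}M_2^{\frac14-s}M_3^{\frac12-(1-s)}\le M_1^{30\delta+\gamma-s}.
\]
Both bounds are summable over all the dyadic frequencies. The second sum defines the product $Av_1v_2$. It involves only values at times in $[0,T]$, because $P_M$ acts in $x$ alone.

The second bound remains summable with $\gamma+\delta$ in place of $\gamma$. The continuous functions $\sum_{M'\le M}P_{M'}A$ converge to $A$ in $C_T\cC^{-\gamma-\delta}$. Taking $v_2=1$, we find that $A\in\cM_T$. Taking also $v_1=1$ gives $A\in\cN_T$.
\end{proof}

\subsection{Multipliers that are small near the light cone}

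Let $\Pi_{M,L}$ be the space-time Fourier projection onto the set $\{\jb n\le M,\ \jb{|\lambda|-\jb n}\le L\}$.

\begin{proposition}\label{prop:cone}
Let $B\in C([0,1]\times\T^2)$, extended by zero to $\R\times\T^2$. Then
\[
\|B\|_{\cM_1}\lesssim[B]:=\sup_{M,L}\,M^{-s+\delta}L^{-\frac12+6\delta}\,\|\Pi_{M,L}B\|_{L^2_tL^\infty_x}.
\]
\end{proposition}

\begin{proof}
It suffices to bound $\int Bv\varphi$ for unit vectors $v\in X^{s,b'}$ and $\varphi\in X^{1-s,b'}$. Decompose both by sharp Fourier cutoffs to the sets
\[
M\le\jb n<2M,\qquad L\le\jb{|\lambda|-\jb n}<2L .
\]
Consider pieces $v_{M_1L_1}$ and $\varphi_{M_2L_2}$. Let $M_+,M_-$ be the larger and the smaller of $M_1,M_2$, and define $L_\pm$ likewise. Since $1-s>s$,
\begin{equation}\label{eq:pieces}
\|v_{M_1L_1}\|_{L^2}\|\varphi_{M_2L_2}\|_{L^2}\lesssim M_+^{-s}M_-^{s-1}(L_+L_-)^{-\frac12+2\delta}.
\end{equation}

Let $(\lambda_+,n_+)$ and $(\lambda_-,n_-)$ lie in the Fourier supports of the pieces of frequency $M_+$ and $M_-$. The triangle inequality gives
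\[
\bigl||\lambda_++\lambda_-|-\jb{n_++n_-}\bigr|\le\bigl||\lambda_+|-\jb{n_+}\bigr|+|\lambda_-|+|n_-|\le4L_++4M_-\le8M_-L_+ .
\]
In the integral of $Bv_{M_1L_1}\varphi_{M_2L_2}$ we may therefore replace $B$ by $\Pi_{4M_+,16M_-L_+}B$.

Put this factor in $L^2_tL^\infty_x$, and the piece of modulation $L_+$ in $L^2_{t,x}$. Put the remaining piece in $L^\infty_tL^2_x$, which costs a factor $L_-^{1/2}$ by the Cauchy--Schwarz inequality in $\lambda$. By \eqref{eq:pieces} and $s<\frac12$, the integral is at most a constant times
\[
[B]\,M_+^{s-\delta}(M_-L_+)^{\frac12-6\delta}L_-^{\frac12}\cdot M_+^{-s}M_-^{s-1}(L_+L_-)^{-\frac12+2\delta}\le[B]\,M_+^{-\delta}L_+^{-2\delta}.
\]
This is summable over $M_1,M_2,L_1,L_2$.
\end{proof}

\section{Local well-posedness and stability of the remainder equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $\Phi(v)$ be the right side of \eqref{eq:general}. On the ball of radius $2\rho$ in $\cX_T$, \eqref{eq:linear} and Proposition~\ref{prop:tri} give
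\[
\|\Phi(v)\|\le\tfrac32\rho+CT^\delta\rho^3,\qquad
\|\Phi(v)-\Phi(v')\|\le\bigl(\tfrac14+CT^\delta\rho^2\bigr)\|v-v'\| .
\]
For small $c$, $\Phi$ maps the ball to itself and has Lipschitz constant at most $\frac12$. This gives a unique fixed point $v$ in the ball. If $v'$ is the fixed point of the map $\Phi'$ with data $(F',A',\cK')$, then
\[
\|v-v'\|\le2\|\Phi(v')-\Phi'(v')\|\lesssim\|F-F'\|+\|A-A'\|+\rho\|\cK-\cK'\| .
\]

(2) By \eqref{eq:linear}, $\|\cK\|\lesssim T^\delta\|B\|_{\cM_T}$, which gives the last claim if $c$ is small. Let $v,v'\in\cX_T$ be two solutions and let $e=v-v'$. Then $e=-\cJ f$, where
\[
f=(v^2+vv'+v'^2)e+A(v+v')e+Be .
\]
By Proposition~\ref{prop:tri} there is $\Lambda<\infty$ such that $\|f\|_{\cN_t}\le\Lambda\|e\|_{\cX_t}$ for all $t\le T$.

Suppose that $e=0$ on $[0,t_0]$, as is true for $t_0=0$. Then $f=0$ on $(0,t_0)$. Since $b'<\frac12$, no nonzero element of $X^{s-1,-b'}$ is supported at a single time. Hence $f=\one_{[t_0,t]}f$ in $\cN_t$ for $t>t_0$, and \eqref{eq:linear} gives
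\[
\|e\|_{\cX_t}\lesssim\Lambda(t-t_0)^\delta\|e\|_{\cX_t}.
\]
So $e$ vanishes on a further interval, whose length depends only on $\Lambda$. Finitely many steps give $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Proposition~\ref{prop:B}]
We work on the event where the convergence in Proposition~\ref{prop:B} holds. Equation \eqref{eq:second} is \eqref{eq:general} with $\cK v=\cJ(Bv)$ and
\[
F=S(t)(u_0,u_1)+\cJ(3R+Y^3-3zY^2),\qquad A=3(z-Y),\qquad B=3(Q+Y^2-2zY).
\]
By \eqref{eq:bony}, \eqref{eq:linear} and Proposition~\ref{prop:tri}, the triple $(F,A,B)\in\cX_T\times C_T\cC^{-\gamma}\times\cM_T$ is a locally Lipschitz function of $(u_0,u_1,\Xi)\in\cH^s\times\cY_T$. If $s<\frac32-3\alpha$, then $Y\in\cX_T$, and \eqref{eq:first} is of the same form with the triple $(S(t)(u_0,u_1)-Y,\,3z,\,3Q)$.

Let $\rho(T)$ be $2$ plus the norms on $[0,T]$ of the entries of the first triple, and of the second triple too when $s<\frac32-3\alpha$. The process $\rho$ is finite and non-decreasing. It is adapted, being the limit of the same quantity built from $\Xi_N$. Therefore
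\[
\tau=\sup\{T\in(0,1]:T^\delta\rho(T)^2\le c\}
\]
is positive, and it is a stopping time for the usual augmentation of the filtration of $\xi$.

For $T<\tau$, Theorem~\ref{thm:C} applies with $\rho=\rho(T)$ to these triples, and to all triples within distance $1$ of them. This gives existence and uniqueness for both equations, and it gives (3). For large $N$ it also applies to the triples built from $\Xi_N$, so $v_N\to v$ in $\cX_T$. Since \eqref{eq:second} at level $N$ is equivalent to \eqref{eq:ren}, we obtain (4). Finally, in case (2), $v_N-Y_N$ solves \eqref{eq:first} at level $N$. By uniqueness and stability it converges to the solution $w$ of \eqref{eq:first}. Hence $w=v-Y=u-z$.
\end{proof}

\section{Convergence of stochastic symbols}

It remains to prove Proposition~\ref{prop:B}. For $N\le N'$ we write $z_{N,N'}=z_{N'}-z_N$, and likewise for the other symbols. We shall find $\epsilon>0$ such that, in each of the norms in question,
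\begin{equation}\label{eq:goal}
\bigl(\E\|\Xi_{N,N'}\|^r\bigr)^{1/r}\lesssim_rN^{-\epsilon}\qquad\text{for all }r<\infty .
\end{equation}
Each $\Xi_N$ has finite moments, so \eqref{eq:goal} gives a limit $\Xi$ in every $L^r(\Omega)$. It also gives $\sum_N\E\|\Xi-\Xi_N\|^r<\infty$ for $r>1/\epsilon$, and hence almost sure convergence.

\subsection{Estimates on kernels}

For $p,q\ge0$, define the even function
\[
W_{p,q}(t,x)=\one_{|t|\le1}\,|x|^{-p}\,\bigl||t|-|x|\bigr|^{-q}
\]
on $\R\times\T^2$. Multiplying two such weights adds their exponents. Integrating first in $t$ and then in $x$ shows that
\begin{equation}\label{eq:Lr}
W_{p,q}\in L^r(\R\times\T^2)\qquad\text{if }pr<2\text{ and }qr<1 .
\end{equation}
Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For real $N\ge1$, put
\[
E_{a,N}(t,x)=\sum_{n\in\Z^2}\chi(|n|-N)\jb n^{a-2}e^{i(t\jb n+n\cdot x)},\qquad
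E^\sharp_{a,N}(t,x)=\sum_{|n|\le N}\jb n^{a-2}e^{i(t\jb n+n\cdot x)} .
\]
The following lemma is proved in Section~\ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
Let $0\le p\le\frac12$, $0<q<1$ and $a=p+q$. Then $|E_{a,N}|\lesssim W_{p,q}$ on $[-1,1]\times\T^2$, uniformly in $N$. If $a\le1$, the same bound holds for $E^\sharp_{a,N}$.
\end{lemma}

It turns Bourgain norms of Wiener integrals into integrals of weights. From now on, fields on $[0,1]\times\T^2$ are extended by zero.

\begin{lemma}\label{lem:moment}
Let $\frac14<\mu<\frac34$ and $0<\eta<\frac12$. Let $f\colon[0,1]\times\T^2\to\HH^{\otimes k}$ be continuous, and suppose that its Gram function satisfies $|\jb{f(\bx),f(\by)}|\le G(\bx-\by)$ almost everywhere. Then
\[
\E\|I_k(f)\|^2_{X^{\mu-1,\eta-\frac12}}\lesssim\int_{\R\times\T^2}|t|^{-2\eta}\,W_{\frac12,2\mu-\frac12}\,G\dd t\dd x .
\]
\end{lemma}

\begin{proof}
The Fourier transform commutes with $I_k$, and $\jb{|\lambda|-\jb n}=\min_\pm\jb{\lambda\mp\jb n}$. So the left side is at most a constant times the supremum over $N$ of
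\[
\sum_\pm\sum_n\chi(|n|-N)\jb n^{2\mu-2}\int_\R\jb{\lambda\mp\jb n}^{2\eta-1}\|\tilde f(\lambda,n)\|^2\dd\lambda .
\]
The function $\jb\lambda^{2\eta-1}$ is the Fourier transform of a Bessel kernel $\kappa\in L^1(\R)$, which satisfies $|\kappa(t)|\lesssim|t|^{-2\eta}$ \cite[Ch.~V, \S3]{Ste70}. By Plancherel's theorem, the last display is a constant multiple of
\[
\sum_\pm\iint\kappa(t-t')\,E_{2\mu,N}\bigl(\pm(t-t'),x-x'\bigr)\,\jb{f(t,x),f(t',x')}\dd t\dd x\dd t'\dd x' .
\]
Apply Lemma~\ref{lem:kernel} with $p=\frac12$ and $q=2\mu-\frac12$.
\end{proof}

\subsection{The covariance}

We have $z_N(\bx)=I_1(h_N(\bx))$, where $h_N(t,x)\in\HH$ is the function
\[
(t',x')\mapsto\one_{[0,t]}(t')\sum_{|n|\le N}\jb n^{\alpha-1}\sin((t-t')\jb n)\,e^{in\cdot(x-x')} .
\]
Thus $Q_N=I_2(h_N^{\otimes2})$ and $Z_N=I_3(h_N^{\otimes3})$. For $\bx=(t,x)$ and $\by=(t',x')$ in $[0,1]\times\T^2$, integrating the product of two sines gives
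\[
C_N(\bx,\by):=\jb{h_N(\bx),h_N(\by)}=\sum_{|n|\le N}\jb n^{2\alpha-2}e^{in\cdot(x-x')}\Bigl(\frac{t\wedge t'}2\cos((t-t')\jb n)+O(\jb n^{-1})\Bigr).
\]

Let $q_*=\max(0,2\alpha-\frac12)$, so that $s_*=q_*+\frac14$. The hypothesis $\alpha<\frac38$ says that $q_*<\frac14$. For any $q\in(q_*,\frac14)$ we can choose $p\in(0,\frac12)$ with $\theta:=p+q-2\alpha>0$. We then put
\[
\Gamma=W_{p,q}\in L^4(\R\times\T^2),
\]
and we claim that, for $N\le N'$,
\begin{equation}\label{eq:cov}
|C_N(\bx,\by)|\lesssim\Gamma(\bx-\by),\qquad |(C_{N'}-C_N)(\bx,\by)|\lesssim N^{-\theta}\,\Gamma(\bx-\by).
\end{equation}
To see this, write $\jb n^{2\alpha-2}=\jb n^{-\theta}\jb n^{p+q-2}$. By Abel summation in $|n|$, the cosine terms with $N<|n|\le N'$ contribute
\[
\lesssim N^{-\theta}\sup_{N''}|E^\sharp_{p+q,N''}(\bx-\by)|\lesssim N^{-\theta}\Gamma(\bx-\by).
\]
The error terms contribute $\lesssim N^{2\alpha-1}\le N^{-\theta}$, and $\Gamma\gtrsim1$ for $|t|\le1$. This proves the second bound. The first follows from it, because $C_1$ is bounded.

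\paragraph{Differences.}
One remark handles all differences of symbols. Put $g=h_{N'}-h_N$. The inner product of any two of $h_N,h_{N'},g$, taken at the points $\bx$ and $\by$, is one of $C_N$, $C_{N'}$, $C_{N'}-C_N$ and $0$. By \eqref{eq:cov} it is $O(\Gamma)$, and it is $O(N^{-\theta}\Gamma)$ if $g$ is involved.

Each kernel $f$ below is multilinear in at most five copies of $h$. By telescoping, its difference between the levels $N'$ and $N$ is a sum of at most five terms. In each term one copy is $g$, and the others are $h_N$ or $h_{N'}$. Suppose that $G$ is the bound on the Gram function of $f$ obtained by replacing every inner product by $\Gamma$. Then each term of the difference has Gram function $O(N^{-\theta}G)$, and we apply Lemma~\ref{lem:moment} to the terms one at a time.

\subsection{The linear and cubic symbols}

By the It\^o isometry, the $n$-th Fourier coefficient of $z_N(t)-z_N(t')$ has variance $\lesssim\jb n^{2\alpha-2}\min(1,\jb n|t-t'|)$. If $2\delta\le\gamma-\alpha$, it follows that
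\[
\E\|z_{N,N'}(t)-z_{N,N'}(t')\|^2_{H^{-\gamma+\delta}}\lesssim|t-t'|^\delta\sum_{|n|>N}\jb n^{2\alpha-2\gamma+3\delta-2}\lesssim N^{-\delta}|t-t'|^\delta .
\]
By \eqref{eq:kolm}, the bound \eqref{eq:goal} holds for $z$ in $C_1\cC^{-\gamma}$.

For the cubic symbol, let
\[
\mu_*=\tfrac34-\tfrac32q_*=\min\bigl(\tfrac34,\,\tfrac32-3\alpha\bigr)>\tfrac38 .
\]
Fix $\mu\in(\frac38,\mu_*)$, with $\mu\ge s$ if $s<\frac32-3\alpha$. Choose $q$ so close to $q_*$ that $2\mu-\frac12+3q<1$. For $f=h^{\otimes3}$ we have $G=\Gamma^3$, and by \eqref{eq:Lr}
\[
W_{\frac12,2\mu-\frac12}\,\Gamma^3=W_{\frac12+3p,\;2\mu-\frac12+3q}\in L^r\qquad\text{for some }r>1 .
\]
By H\"older's inequality, the integral in Lemma~\ref{lem:moment} is finite for $\eta=2\delta$ and $\delta$ small. Together with \eqref{eq:linear}, this gives
\[
\E\|Y_{N,N'}\|^2_{X_1^{\mu,b}}\lesssim\E\|Z_{N,N'}\|^2_{X^{\mu-1,-b'}}\lesssim N^{-\theta}.
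\]
If $s<\frac32-3\alpha$, hypercontractivity yields \eqref{eq:goal} for $Y$ in $\cX_1$. In every case, \eqref{eq:holder} and \eqref{eq:kolm} yield \eqref{eq:goal} for $Y$ in $C_1\cC^{3/8}$, once $2\delta\le\mu-\frac38$.

\subsection{The quadratic symbol}

Since $s>q_*+\frac14$, we can choose $q$ and $\nu$ with $q+\frac14<\nu<s$. Apply Lemma~\ref{lem:moment} to $f=h^{\otimes2}$, with $G=\Gamma^2$, $\mu=1-\nu$ and $\eta=7\delta$. By \eqref{eq:Lr},
\[
W_{\frac12,\frac32-2\nu}\,\Gamma^2=W_{\frac12+2p,\;\frac32-2\nu+2q}\in L^r\qquad\text{for some }r>1 .
\]
For small $\delta$ we obtain $\E\|Q_{N,N'}\|^2_{X^{-\nu,7\delta-\frac12}}\lesssim N^{-\theta}$, and in particular
\[
\bigl(\E\|\Pi_{M,L}Q_{N,N'}\|^2_{L^2_{t,x}}\bigr)^{1/2}\lesssim N^{-\theta/2}M^\nu L^{\frac12-7\delta}.
\]

At each time, $U=\Pi_{M,L}Q_{N,N'}$ is a translation invariant trigonometric polynomial in the second chaos. Let $r\ge2/\delta$. Bernstein's inequality, Minkowski's inequality and \eqref{eq:stat} give
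\[
\|U\|_{L^r(\Omega;L^2_tL^\infty_x)}\lesssim M^\delta\bigl\|\|U(t)\|_{L^r(\Omega\times\T^2)}\bigr\|_{L^2_t}\lesssim_r N^{-\theta/2}M^{\nu+\delta}L^{\frac12-7\delta}.
\]
We now use Proposition~\ref{prop:cone} and bound the supremum there by a sum. If $3\delta\le s-\nu$, then
\[
\|Q_{N,N'}\|_{L^r(\Omega;\cM_1)}\lesssim_rN^{-\theta/2}\sum_{M,L}M^{\nu-s+2\delta}L^{-\delta}\lesssim N^{-\theta/2}.
\]
This is \eqref{eq:goal} for $Q$.

\subsection{The quintic symbol}

Take any $q\in(q_*,\frac14)$. Both $Z_N$ and $Z_{N'}$ have frequencies at most $3N'$. On these two functions, $\cJ$ therefore acts as space-time convolution with
\[
K=\one_{[0,1]}(t)\,\mathrm{Im}\,E^\sharp_{1,3N'},\qquad |K|\lesssim W_{\frac12,\frac12},
\]
where the bound comes from Lemma~\ref{lem:kernel}. Let $h$ be $h_N$ or $h_{N'}$. By \eqref{eq:product}, the corresponding symbol $R$ equals $I_5(f_0)+6I_3(f_1)+6I_1(f_2)$, where
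\[
f_j(\bx)=h(\bx)^{\otimes(2-j)}\otimes\int_{[0,1]\times\T^2}K(\bx-\by)\,\jb{h(\bx),h(\by)}^j\,h(\by)^{\otimes(3-j)}\dd\by .
\]
Expand $\jb{f_j(\bx),f_j(\bx')}$ and replace each inner product by $\Gamma$. The result is $\lesssim G_j(\bx-\bx')$, with
\[
G_j=\Gamma^{2-j}\cdot\bigl(k_j*\Gamma^{3-j}*k_j\bigr),\qquad k_j=W_{\frac12,\frac12}\Gamma^j=W_{\frac12+jp,\;\frac12+jq}.
\]
Recall that $p<\frac12$ and $q<\frac14$. The first two columns of spaces below follow from \eqref{eq:Lr}. The third follows from Young's inequality on $\R\times\T^2$, and the last from $\Gamma\in L^4$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$j$ & $k_j$ & $\Gamma^{3-j}$ & $k_j*\Gamma^{3-j}*k_j$ & $G_j$\\
\midrule
$0$ & $L^{8/5}$ & $L^{4/3}$ & $L^\infty$ & $L^2$\\
$1$ & $L^{4/3}$ & $L^2$ & $L^\infty$ & $L^4$\\
$2$ & $L^1$ & $L^4$ & $L^4$ & $L^4$\\
\bottomrule
\end{tabular}
\end{center}
The $G_j$ have compact support, so all three belong to $L^2$.

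Since $s<\frac12$, \eqref{eq:Lr} gives $W_{\frac12,2s-\frac12}\in L^r$ for some $r>2$. Hence $|t|^{-4\delta}W_{\frac12,2s-\frac12}\in L^2$ for small $\delta$. Lemma~\ref{lem:moment} with $\mu=s$ and $\eta=2\delta$, followed by the Cauchy--Schwarz inequality, gives
\[
\E\|R_{N,N'}\|^2_{X^{s-1,-b'}}\lesssim N^{-\theta}\sum_{j=0}^2\|G_j\|_{L^2}\lesssim N^{-\theta}.
\]
Hypercontractivity yields \eqref{eq:goal} for $R$ in $\cN_1$. We have imposed only finitely many smallness conditions on $\delta$, so Proposition~\ref{prop:B} is proved. \qed

\section{The kernel estimate}\label{sec:kernel}

We use the classical expansion of the Fourier transform of the circle \cite[\S1.2]{Sog17}:
\[
\int_{S^1}e^{iy\cdot\omega}\dd\omega=\sum_\pm e^{\pm i|y|}\phi_\pm(|y|),\qquad |\phi_\pm^{(j)}(r)|\lesssim_j(1+r)^{-\frac12-j}\quad(r\ge0).
\]

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Since $W_{p,q}\gtrsim1$ on $[-1,1]\times\T^2$, bounded errors are harmless. The sums $E_{a,N}$ and $E^\sharp_{a,N}$ differ by $O(N)$ terms of size $O(N^{a-2})$, which is a bounded error when $a\le1$. It is thus enough to estimate $E_{a,N}-E_{a,1}$. Its radial multiplier
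\[
m(r)=\bigl(\chi(r-N)-\chi(r-1)\bigr)\jb r^{a-2}
\]
is smooth and supported in $[1,N+1]$.

Represent $x$ by a point of $[-\pi,\pi]^2$. By Poisson summation and polar coordinates,
\[
(E_{a,N}-E_{a,1})(t,x)=\sum_{y\in x+2\pi\Z^2}\sum_\pm\int_0^\infty e^{ir(t\pm|y|)}g_\pm(r)\dd r,
\]
where
\[
g_\pm(r)=r\,m(r)\,e^{it(\jb r-r)}\phi_\pm(r|y|).
\]
For $r\ge1$ and $|t|\le1$, the $j$-th derivative in $r$ of $e^{it(\jb r-r)}$ is $O(r^{-j})$. That of $\phi_\pm(r|y|)$ is $O(r^{-j}(r|y|)^{-p})$, because $p\le\frac12$. Consequently, for $j=1,2,3$,
\[
|g_\pm(r)|\lesssim|y|^{-p}r^{q-1},\qquad |g_\pm^{(j)}(r)|\lesssim|y|^{-p}r^{q-1}\bigl(r^{-1}+\one_{[N,N+1]}(r)\bigr).
\]
As $0<q<1$, for every $r_0>0$ we get
\begin{equation}\label{eq:amp}
\int_0^{r_0}|g_\pm|\lesssim|y|^{-p}r_0^q,\qquad |g_\pm(r_0)|+\int_{r_0}^\infty|g_\pm^{(j)}|\lesssim|y|^{-p}r_0^{q-1}.
\end{equation}

Let $d=\bigl||t|-|y|\bigr|$, so that $\bigl|t\pm|y|\bigr|\ge d$. For $y=x$, split the integral at $r_0=1/d$ and integrate by parts once on $[r_0,\infty)$. By \eqref{eq:amp}, this term is
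\[
\lesssim|x|^{-p}\bigl(r_0^q+d^{-1}r_0^{q-1}\bigr)=2W_{p,q}(t,x).
\]
For every other $y$ we have $|y|\ge\pi$, and so $d\ge|y|/2$. Three integrations by parts and \eqref{eq:amp} with $r_0=1$ bound the integral by $O(|y|^{-3})$. These terms have a bounded sum.
\end{proof}

\end{document}
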